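\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\bar{p}}
\newcommand{\qq}{\bar{q}}
\newcommand{\Om}{\Omega^\bullet}
\newcommand{\OI}{\Omega I_{\bar{p}}^\bullet}
\newcommand{\OIq}{\Omega I_{\bar{q}}^\bullet}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[A Local Proof of Duality for Intersection Space Cohomology]
{A Local Proof of Poincar\'e Duality for the Intersection Space Cohomology
of Three-Strata Pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stratified Spaces, Intersection Space Cohomology, Poincar\'e Duality,
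Differential Forms, Fine Sheaves}

\begin{abstract}
Essig defined intersection space cohomology for pseudomanifolds with three
strata, a zero-dimensional bottom stratum and a geometrically flat link bundle
over the middle stratum. He showed that integration pairs the groups of
complementary perversities nondegenerately. We give a short proof of this
theorem. Once the collars of the blowup are collapsed, the forms in question
are the sections of fine sheaves, so that duality can be checked on cones.
There it follows by integrating along the cone coordinate. One computation
covers both singular strata, and it also proves Banagl's duality theorem for
two strata.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper contains a short proof of Essig's Poincar\'e duality theorem
\cite{Ess} for the intersection space cohomology of pseudomanifolds with three
strata. We show that the theorem is a local statement, and we verify the local
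statement with two explicit homotopy operators.

Intersection space cohomology goes back to Banagl \cite{BanIS}. Like
intersection cohomology, it depends on a perversity and restores duality on
singular spaces. On a cone, however, it retains the cohomology of the link in
high degrees instead of low degrees. In \cite{BandR}, Banagl constructs a
complex $\OI$ of differential forms for spaces of depth one with geometrically
flat link bundles and proves duality for it \cite[Theorem 8.2]{BandR}. Essig
extends the construction to compact, oriented Thom-Mather pseudomanifolds
$X = X_n \supset X_b \supset X_0$ whose middle stratum has a geometrically flat
link bundle. His complex $\OI(M)$ lives on the blowup $M$ of $X$, and its
cohomology $HI_{\pp}^\bullet(X)$ satisfies the following theorem
\cite[Section 6.4]{Ess}.

\medskip\noindent
\textbf{Theorem \ref{thm:PD}:} (Poincar\'e duality for $HI$)\\
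\emph{If $\pp$ and $\qq$ are complementary perversities, then the pairing}
\[
 HI_{\pp}^r(X) \times HI_{\qq}^{n-r}(X) \to \R, \qquad
 ([\omega],[\eta]) \mapsto \int_M \omega\wedge\eta,
\]
\emph{is well defined and nondegenerate for every $r\in\Z$.}
\medskip

The proof in \cite{Ess} is global. It establishes a Poincar\'e-Lefschetz
theorem for fiberwise truncated forms over a base with boundary and deduces a
second one for an intermediate complex. This is then combined with Banagl's
theorem. The two deductions are five-lemma arguments, which require several
comparisons between complexes of forms and the calculation of connecting
homomorphisms.

We need none of these steps. The conditions that define $\OI(M)$ are preserved
under multiplication by functions that are constant along the links. Such
functions provide partitions of unity on the space $Z$ obtained from $M$ by
collapsing the collars. Integration thus becomes a morphism between complexes
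of fine sheaves on $Z$, and it suffices to study it on small open sets. Near a
singular point of either stratum, Lemma \ref{lemma:cone} reduces it to the
pairing on a cross-section of the collar. Apart from the definitions, nothing
is taken from \cite{Ess} or \cite{BandR}. We use the Hodge decomposition (to
define the complex), Stokes' theorem, the Poincar\'e lemmas, Poincar\'e duality
for manifolds, and the fact that fine resolutions compute sheaf cohomology.

The strategy of checking duality on cones is borrowed from intersection
homology, see Goresky and MacPherson \cite{GM2} and, for differential forms,
Brylinski \cite{Bry} and Saralegi-Aranguren \cite{Sar}. Controlled partitions
of unity are a standard tool on stratified spaces \cite{Ver}, and our homotopy
operators are variants of those in \cite[\S4]{BT}. Sheaves of
$\Omega I$-forms already appear in \cite[Section 6]{BandR} and \cite{AEB}. The
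closest earlier work is by Agust\'in and Fern\'andez de Bobadilla, who show
that the shifted Verdier dual of an intersection space complex is an
intersection space complex of complementary perversity
\cite[Theorem 10.1]{AB}. Our cone computation is a de Rham counterpart of that
result. Since intersection space complexes are not unique, their result does
not imply that two given complexes are dual. Agust\'in, Essig and Fern\'andez
de Bobadilla \cite{AEB} obtain uniqueness and duality in arbitrary depth when
the link bundles are compatibly trivialized. The bundles considered here need
not be trivial, and no uniqueness statement is required, because integration
supplies the comparison map.

\subsection*{General Notation}
We write $V^\dagger$ for the algebraic dual of a real vector space $V$. A
subscript $c$ indicates compact supports. For an interval $J$, the projection
$J\times Y\to Y$ is always called $\pi$. In expressions $\alpha\wedge\gamma$ on
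a product of a base and a fiber, the pullbacks from the factors are suppressed.

\section{The de Rham Intersection Complex}

This section recalls the setting and the definitions of \cite{Ess}.

\subsection{The Blowup and its Collars}\label{subs:blowup}
The blowup $M$ of $X$ is obtained by removing tubular neighbourhoods of the
singular strata. It is a compact, oriented $n$-manifold with corners, with
\[
 \partial M = E\cup W, \qquad E\cap W=\partial E=\partial W .
\]
The face $W$ is the blowup of the link of the finite set $X_0$. The face $E$ is
the total space of a bundle $p:E\to B$ over a compact $b$-manifold with
boundary. Its fiber is a closed Riemannian manifold $F$ of dimension
$m=n-1-b$. The bundle is \emph{geometrically flat}: it has an atlas of
trivializations $p^{-1}(V)\cong V\times F$ whose transition maps are locally of
the form $\id\times g$, with $g$ an isometry of $F$. A trivialization that is
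compatible with this atlas is called a \emph{flat chart}.

As in \cite[Sections 2 and 3.4]{Ess}, we fix the system of collars $c_E$, $c_W$
of the two faces and $c_{\partial B}$ of $\partial B\subset B$ that comes with
the control data. The conditions on forms will be imposed for collar
coordinates in $[0,1)$, and the collars extend to a slightly larger interval
$[0,a_0)$. Their compatibility means that the whole structure is a product on
the collar of $W$:
\begin{enumerate}
\item[(C1)] The collars of $E$ and $W$ intersect in a copy of
 $[0,a_0)^2\times\partial E$, on which $c_E(s,c_W(t,z))=c_W(t,c_E(s,z))$.
\item[(C2)] For $z\in\partial E$ one has $p(c_W(t,z))=c_{\partial B}(t,p(z))$,
 and in flat charts the $F$-coordinate of $c_W(t,z)$ is locally constant in $t$.
\end{enumerate}
We use only the data just listed. None of the manifolds has to be connected,
and the faces may be empty. In particular, $W$ itself, with the bundle
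$\partial W\to\partial B$, is an instance of these data in dimension $n-1$,
with the same fiber $F$ and with empty second face.

\subsection{Cotruncation}\label{subs:cotr}
A subcomplex $T$ of a cochain complex $C$ is a \emph{cotruncation in degree
$k$} if $H^r(T)=0$ for $r<k$ and $H^r(T)\to H^r(C)$ is an isomorphism for
$r\geq k$. The long exact sequence of the pair then gives
\begin{equation}\label{eq:quot}
 H^r(C)\xrightarrow{\ \cong\ }H^r(C/T)\quad (r<k), \qquad
 H^r(C/T)=0\quad (r\geq k).
\end{equation}
Every complement $\mathfrak{C}$ of $dC^{k-1}$ in $C^k$ defines a cotruncation
\[
 \tau_{\geq k}C=\bigl(\cdots\to0\to\mathfrak{C}\to C^{k+1}\to C^{k+2}\to\cdots\bigr),
\]
since the cocycles in $\mathfrak{C}$ map isomorphically onto $H^k(C)$ and
$d\mathfrak{C}=dC^k$. For $C=\Om(F)$ one takes $\mathfrak{C}=\ker d^*$. This is
a complement by the Hodge decomposition, and it is invariant under isometries.

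Let $\pp,\qq$ be complementary perversities, so that $\pp(j)+\qq(j)=j-2$. The
cotruncation values for $\pp$ are $K=m-\pp(m+1)$ and $L=n-1-\pp(n)$. Those for
$\qq$ are denoted by $K^*$ and $L^*$. We only need the relations
\begin{equation}\label{eq:values}
 K+K^*=m+1,\qquad L+L^*=n .
\end{equation}

\subsection{Definition of the Complex}

\begin{mydef}[Fiberwise cotruncated forms]
For $V\subset B$ open, $ft_{\geq K}(V)$ is the complex of forms on $p^{-1}(V)$
which, locally over $V$ and in flat charts, are finite sums
\begin{equation}\label{eq:sum}
 \sum_j\alpha_j\wedge\gamma_j
\end{equation}
with $\alpha_j$ a form on the base and $\gamma_j\in\tau_{\geq K}\Om(F)$.
\end{mydef}

\begin{rem}[Finite sums]\label{rem:finite}
By a partition of unity on the base, such a form is a single finite sum
\eqref{eq:sum} over a neighbourhood of any compact subset of $V$ that lies in
the base of a flat chart. If the form has compact support in the chart, the
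$\alpha_j$ can be chosen with compact support. In the same way, a form in
$ft_{\geq K}(B)$ is a finite sum over each member of a good trivializing cover
of the compact manifold $B$. Hence $ft_{\geq K}(B)$ is the complex
$ft_{\geq K}\Omega^\bullet_{\mathcal{MS}}(B)$ of \cite{BandR,Ess}.
\end{rem}

\begin{mydef}[The de Rham intersection complex]
The complex $\OI(M)$ consists of the forms $\omega\in\Om(M)$ such that
\begin{enumerate}
\item[(E)] $c_E^*\omega=\pi^*\sigma$ on $[0,1)\times E$ for some
 $\sigma\in ft_{\geq K}(B)$, and
\item[(W)] $c_W^*\omega=\pi^*\sigma$ on $[0,1)\times W$ for some
 $\sigma\in\tau_{\geq L}\OI(W)$.
\end{enumerate}
Here $\OI(W)$ is defined by condition (E) alone, applied to
$\partial W\to\partial B$, and $\tau_{\geq L}\OI(W)$ is formed with an
arbitrary complement. We put $HI_{\pp}^\bullet(X)=H^\bullet(\OI(M))$.
\end{mydef}

No relation between the complements chosen for $\pp$ and for $\qq$ is assumed.

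\section{Sheaves of Intersection Forms}

\subsection{Collapsing the Collars}
Let $B^\circ=B-c_{\partial B}([0,1]\times\partial B)$. By (C1) and (C2), the
union of the two closed collars of width one is partitioned into the compact
sets
\[
 c_W([0,1]\times W)\qquad\text{and}\qquad
 c_E([0,1]\times p^{-1}(y)),\quad y\in B^\circ .
\]
Let $\kappa:M\to Z$ be the quotient map that collapses each of these sets to a
point. A smooth function on $M$ is \emph{controlled} if it is constant on the
fibers of $\kappa$. We regard it as a function on $Z$ as well.

\begin{mydef}[Standard open sets]
An open set $U\subset Z$ is \emph{standard} if $\kappa^{-1}(U)$ is one of the
following, where $1<a<a_0$:
\begin{enumerate}
\item[(a)] an open ball disjoint from the closed collars of width one;
\item[(b)] the subset $[0,a)\times V\times F$ of the collar of $E$, where
 $V\times F$ is a flat chart and $\R^b\cong V\subset B^\circ$;
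\item[(c)] the subset $[0,a)\times W$ of the collar of $W$.
\end{enumerate}
\end{mydef}

\begin{lemma}[Controlled partitions of unity]\label{lemma:pou}
The space $Z$ is compact and Hausdorff, and the standard sets form a basis of
its topology. Every open cover of $Z$ has a finite subordinate partition of
unity by controlled functions.
\end{lemma}

\begin{proof}
The sets listed in (a)--(c) are open unions of fibers of $\kappa$. By
compactness, every neighbourhood of a fiber contains a neighbourhood of this
kind. So the standard sets form a basis and $Z$ is Hausdorff. It is compact
because $M$ is.

For every point of a standard set $U$ there is a nonnegative controlled
function with support in $U$ that is positive at the point. In case (a) take a
bump function, in case (b) take $\chi(t)f(y)$, and in case (c) take $\chi(t)$.
Here $f$ is a bump function on $V$, and $\chi\geq0$ has compact support in
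$[0,a)$ and equals $1$ on $[0,1]$. Given a cover, choose finitely many such
functions, subordinate to it and with positive sum, and divide by the sum.
\end{proof}

\subsection{Integration as a Morphism of Sheaves}
Let $U\subset Z$ be open. The set $\kappa^{-1}(U)$ meets $[0,1)\times E$ in
$[0,1)\times p^{-1}(V)$ for an open set $V\subset B$, and it either contains
$[0,1)\times W$ or is disjoint from it. Let $\cA_{\pp}(U)$ be the complex of
forms on $\kappa^{-1}(U)$ that satisfy (E) over $V$ and, in the first case,
also (W). Condition (E) is local over $B$, and (W) concerns a single fiber of
$\kappa$. Hence $\cA_{\pp}$ is a complex of sheaves on $Z$, with
\[
 \cA_{\pp}(Z)=\cA_{\pp,c}(Z)=\OI(M).
\]
As $\kappa$ is proper, compact support in $U$ is the same as compact support in
$\kappa^{-1}(U)$. In analogy with currents, we define
\[
 \cD^r(U)=\cA^{n-r}_{\qq,c}(U)^\dagger,\qquad
 (d\lambda)(\eta)=(-1)^{r+1}\lambda(d\eta)\quad\text{for }\lambda\in\cD^r(U),
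\]
with restriction maps dual to extension by zero. Since dualizing is exact,
$H^r(\cD(U))=H^{n-r}(\cA_{\qq,c}(U))^\dagger$.

\begin{lemma}\label{lemma:sheaves}
Both $\cA_{\pp}$ and $\cD$ are bounded complexes of fine sheaves, and
\[
 \Phi:\cA_{\pp}\to\cD,\qquad
 \Phi_U(\omega)(\eta)=\int_{\kappa^{-1}(U)}\omega\wedge\eta,
\]
is a morphism of complexes.
\end{lemma}

\begin{proof}
A controlled function $f$ is pulled back from $B$ on $[0,1)\times E$ and is
constant on $[0,1)\times W$. Multiplication by $f$ therefore preserves (E) and
(W), and it acts on $\cD$ by $(f\lambda)(\eta)=\lambda(f\eta)$. Compatible
functionals $\lambda_i\in\cD(U_i)$ glue uniquely by the usual formula
$\lambda(\eta)=\sum_i\lambda_i(f_i\eta)$, where the $f_i$ are finitely many
controlled functions, supported in the $U_i$, with sum $1$ on the support of
$\eta$. Thus $\cD$ is a complex of sheaves, and both complexes are fine by
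Lemma \ref{lemma:pou}.

Let $\omega\in\cA_{\pp}(U)$ and $\eta\in\cA_{\qq,c}(U)$. The pullback of
$\omega\wedge\eta$ to $E$ vanishes, since its terms have degree at least
$K+K^*>\dim F$ along the fiber. The pullback to $W$ vanishes since
$L+L^*>\dim W$. If the degrees add up to $n-1$, Stokes' theorem for manifolds
with corners \cite[Theorem 16.25]{Lee} gives $\int d(\omega\wedge\eta)=0$. This
says that $\Phi$ commutes with $d$.
\end{proof}

\section{Intersection Forms on Cones}

\subsection{The Cross-Sections}
Let $U$ be a standard set of type (b) or (c). Then
$\kappa^{-1}(U)=[0,a)\times Y$ for an oriented $(n-1)$-manifold $Y$. We treat
both types at once, using the following complexes $T\subset C$ and
$T'\subset C'$ of forms on $Y$ and the following integer $k$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cc|cc|c}
 & Y & C & T & C' & T' & k\\ \hline
\text{(b)} & V\times F & \Om(Y) & ft_{\geq K}(V)
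 & \Om_c(Y) & ft_{\geq K^*,c}(V) & K\\
\text{(c)} & W & \OI(W) & \tau_{\geq L}C
 & \OIq(W) & \tau_{\geq L^*}C' & L
\end{array}
\]

\begin{lemma}\label{lemma:cotr}
In both cases, $T\subset C$ is a cotruncation in degree $k$, and
$T'\subset C'$ is a cotruncation in degree $n-k$.
\end{lemma}

\begin{proof}
In case (c) this holds by definition and \eqref{eq:values}. In case (b), choose
$e\in\Omega_c^b(V)$ with integral $1$. By the Poincar\'e lemmas
\cite[\S4]{BT}, the maps
\[
 \Om(F)\to C,\quad\gamma\mapsto1\wedge\gamma,\qquad\text{and}\qquad
 \Omega^{\bullet-b}(F)\to C',\quad\gamma\mapsto e\wedge\gamma,
\]
are homotopy equivalences (up to the sign of $d$). Their inverses are
restriction to $\{0\}\times F$ and integration over $V=\R^b$. All four maps and
the standard homotopy operators act on a product $\alpha\wedge\gamma$ through
the factor $\alpha$ only, up to sign. By Remark \ref{rem:finite}, a form in $T$
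is a finite sum \eqref{eq:sum} over every ball about $0$, and a form in $T'$ is
such a sum with compactly supported $\alpha_j$. The two maps therefore restrict
to homotopy equivalences from $\tau_{\geq K}\Om(F)$ to $T$ and, raising degrees
by $b$, from $\tau_{\geq K^*}\Om(F)$ to $T'$. So $T$ and $T'$ are cotruncations
in the degrees $K$ and $K^*+b=n-K$.
\end{proof}

\subsection{Integration along the Cone Coordinate}
We write forms on $[0,a)\times Y$ as $\omega=\omega_0(t)+dt\wedge\omega_1(t)$
with $\omega_i(t)\in\Om(Y)$. Fix a $1$-form $\theta$ with compact support in
$(1,a)$ and integral $1$.

\begin{lemma}[Cone lemma]\label{lemma:cone}
The maps $\sigma\mapsto\pi^*\sigma$ and
$\eta\mapsto I\eta:=\int_0^a\eta_1(u)\,du$ induce isomorphisms
\[
 H^r(T)\xrightarrow{\ \cong\ }H^r(\cA_{\pp}(U)),\qquad
 H^{r}(\cA_{\qq,c}(U))\xrightarrow{\ \cong\ }H^{r-1}(C'/T').
\]
\end{lemma}

\begin{proof}
For an arbitrary form $\omega$ and a compactly supported form $\eta$, put
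\[
 P\omega=\int_0^t\omega_1(u)\,du,\qquad Q\eta=-\int_t^a\eta_1(u)\,du .
\]
Since $(d\omega)_1=\partial_t\omega_0-d_Y\omega_1$, the fundamental theorem of
calculus gives
\begin{align}
 dP\omega+Pd\omega&=\omega-\pi^*\omega_0(0),\label{eq:P}\\
 dQ\eta+Qd\eta&=\eta,\label{eq:Q}\\
 dI\eta+Id\eta&=-\eta_0(0).\label{eq:I}
\end{align}

A form lies in $\cA_{\pp}(U)$ if and only if, for $t<1$, it is the pullback of
an element of $T$ and, in case (c), it also satisfies (E) along
$[0,a)\times\partial W$. The same description holds for $\cA_{\qq,c}(U)$, with
$T'$ and compact supports.

We first check that the extra condition in case (c) is respected by all our
operations. By (C2), the product of $[0,a)$ with a flat chart of $\partial W$
is a flat chart of $E$. By (C1) and Remark \ref{rem:finite}, the condition thus
says that on the collar of $E$, locally over $\partial B$ and for $t$ in any
compact interval, the form is a finite sum \eqref{eq:sum} that does not involve
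the collar coordinate of $E$. Only the $\alpha_j$ involve $t$, so integration
in $t$ produces another such sum. Hence $P$ and $Q$ preserve the condition, and
$I$ takes values in $C'$. For the same reason, the condition holds for
$\pi^*\sigma$ if $\sigma\in C$, and for $\theta\wedge\pi^*\rho$ if $\rho\in C'$.

Let $\omega\in\cA_{\pp}(U)$. Then $\omega_0(0)\in T$, and $P\omega$ vanishes
for $t<1$, so $P\omega\in\cA_{\pp}(U)$. By \eqref{eq:P}, the map
$\omega\mapsto\omega_0(0)$ is a homotopy inverse of $\pi^*:T\to\cA_{\pp}(U)$.

By \eqref{eq:I}, the map $\bar I:\cA_{\qq,c}(U)\to C'/T'$ induced by $I$
anticommutes with $d$. It is surjective, since $I(\theta\wedge\pi^*\rho)=\rho$.
Let $\eta\in\ker\bar I$, that is, $I\eta\in T'$. The form $Q\eta$ has compact
support and equals $-\pi^*I\eta$ for $t<1$, so it lies in $\cA_{\qq,c}(U)$. It
has no $dt$-component, so it lies in $\ker\bar I$. By \eqref{eq:Q}, the complex
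$\ker\bar I$ is acyclic, which gives the second isomorphism.
\end{proof}

\section{Poincar\'e Duality}

\subsection{Local Duality}

\begin{prop}[Duality on cones]\label{prop:local}
Let $U$ be of type \textup{(b)} or \textup{(c)}. If integration over $Y$
induces isomorphisms $H^r(C)\to H^{n-1-r}(C')^\dagger$ for all $r$, then
$\Phi_U$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:cone},
\[
 H^r(\cA_{\pp}(U))\cong H^r(T),\qquad
 H^{n-r}(\cA_{\qq,c}(U))\cong H^{n-1-r}(C'/T').
\]
We apply Lemma \ref{lemma:cotr} and \eqref{eq:quot}. If $r<k$, then
$n-1-r\geq n-k$ and both groups vanish. If $r\geq k$, the groups are $H^r(C)$
and $H^{n-1-r}(C')$. Their elements are represented on $[0,a)\times Y$ by the
forms $\pi^*\sigma$ and $\theta\wedge\pi^*\rho$, with $\sigma\in T$ and
$\rho\in C'$ closed. By Fubini's theorem,
\[
 \Phi_U(\pi^*\sigma)(\theta\wedge\pi^*\rho)=\pm\int_Y\sigma\wedge\rho ,
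\]
with a sign that depends only on $r$. So $\Phi_U$ induces, up to sign, the
isomorphism of the hypothesis.
\end{proof}

\subsection{Duality for the de Rham Intersection Complex}

\begin{thm}[Poincar\'e duality for $HI$]\label{thm:PD}
Suppose that the compact, oriented Thom-Mather pseudomanifold
$X=X_n\supset X_b\supset X_0$ has a geometrically flat link bundle over its
middle stratum. For complementary perversities $\pp,\qq$ and every $r\in\Z$,
integration over the blowup $M$ induces an isomorphism
\[
 HI_{\pp}^r(X)\xrightarrow{\ \cong\ }HI_{\qq}^{n-r}(X)^\dagger,\qquad
 [\omega]\mapsto\Bigl([\eta]\mapsto\int_M\omega\wedge\eta\Bigr).
\]
In particular, the integration pairing is nondegenerate.
\end{thm}

\begin{proof}
The claim is that $\Phi_Z$ is a quasi-isomorphism. We prove this for all $M$ as
in Section \ref{subs:blowup}.

It suffices to show that $\Phi_U$ is a quasi-isomorphism for every standard set
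$U$. Indeed, these sets form a basis, so $\Phi$ is then a quasi-isomorphism on
all stalks. By Lemma \ref{lemma:sheaves}, its mapping cone is a bounded exact
complex of fine sheaves, that is, up to a shift, a fine resolution of the zero
sheaf. On a compact Hausdorff space, the global sections of a fine resolution
of a sheaf compute the cohomology of that sheaf \cite[II.4.7]{God}. Hence the
mapping cone of $\Phi_Z$ is acyclic.

Classical Poincar\'e duality states that integration induces isomorphisms
$H^r(N)\to H_c^{\dim N-r}(N)^\dagger$ for an oriented manifold $N$ without
boundary \cite[\S5]{BT}. For $N$ a ball, this is the assertion for type (a).
For $N=V\times F$, it is the hypothesis of Proposition \ref{prop:local} for
type (b). If $W$ is empty, there are no other nonempty standard sets, and the
claim is proved in that case.

In general, we apply the case just proved to the manifold $W$, whose second
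face is empty. It shows that integration induces isomorphisms
\[
 H^r(\OI(W))\to H^{n-1-r}(\OIq(W))^\dagger .
\]
This is the hypothesis of Proposition \ref{prop:local} for type (c), and the
proof is complete.
\end{proof}

\begin{thebibliography}{AEB20}

\bibitem[AB20]{AB}
M.~Agust\'in and J.~Fern\'andez de Bobadilla,
\emph{Intersection space constructible complexes},
Doc. Math. \textbf{25} (2020); cited from arXiv:1804.06185.

\bibitem[AEB20]{AEB}
M.~Agust\'in, J.~T. Essig and J.~Fern\'andez de Bobadilla,
\emph{Self-dual intersection space complexes}, arXiv:2005.14616.

\bibitem[Ban10]{BanIS}
M.~Banagl,
\emph{Intersection spaces, spatial homology truncation, and string theory},
Lecture Notes in Math. 1997, Springer, 2010.

\bibitem[Ban16]{BandR}
M.~Banagl,
\emph{Foliated stratified spaces and a de Rham complex describing intersection
space cohomology}, J. Differential Geom. \textbf{104} (2016), 1--58.

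\bibitem[Bry92]{Bry}
J.-L. Brylinski, \emph{Equivariant intersection cohomology},
Contemp. Math. \textbf{139} (1992), 5--32.

\bibitem[BT82]{BT}
R.~Bott and L.~W. Tu, \emph{Differential forms in algebraic topology},
Graduate Texts in Math. 82, Springer, 1982.

\bibitem[Ess18]{Ess}
J.~T. Essig,
\emph{Intersection space cohomology of three-strata pseudomanifolds},
arXiv:1804.06690.

\bibitem[GM83]{GM2}
M.~Goresky and R.~MacPherson, \emph{Intersection homology II},
Invent. Math. \textbf{72} (1983), 77--129.

\bibitem[God58]{God}
R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux},
Hermann, 1958.

\bibitem[Lee13]{Lee}
J.~M. Lee, \emph{Introduction to smooth manifolds}, 2nd ed.,
Graduate Texts in Math. 218, Springer, 2013.

\bibitem[Sar05]{Sar}
M.~Saralegi-Aranguren,
\emph{De Rham intersection cohomology for general perversities},
Illinois J. Math. \textbf{49} (2005), 737--758.

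\bibitem[Ver84]{Ver}
A.~Verona, \emph{Stratified mappings: structure and triangulability},
Lecture Notes in Math. 1102, Springer, 1984.

\end{thebibliography}

\end{document}
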